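\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}
\title[Blocks of parabolic category $\mathcal{O}$]
{The classification of blocks\\ of parabolic category $\mathcal{O}$ in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivalence, all blocks of all parabolic categories
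$\cO$ in type $A$, singular and non-integral blocks included. Each block
is uniquely a tensor product of prime blocks, and a prime block determines
its two defining compositions up to a group of order four. Our invariant
records the action of central elements on first order deformations of
standard modules. We also give applications to Ringel duality, Koszul
duality and derived equivalences.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

By a theorem of Soergel \cite{So}, a block of the BGG category $\cO$ depends
only on a Weyl group and a parabolic subgroup, the singularity of the block.
Coulembier \cite{Co} found all equivalences between these blocks. He showed
that a quasi-hereditary algebra with a simple preserving duality has only one
essential order, and that this order is a complete invariant of a block of
$\cO$.

A second parabolic subgroup singles out both a Serre quotient and a Serre
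subcategory of a block. The quotients are the $\mathcal{S}$-subcategories in
$\cO$. Mazorchuk and Persson Westin \cite{MP} extended the uniqueness of the
essential order to stratified algebras, posed the classification problem for
these quotients and solved it for regular blocks. The subcategories form
{\em parabolic category $\cO$}, and they are the subject of the present paper.
In type $A$ they categorify the weight spaces in tensor products of
fundamental representations of $\mathfrak{sl}_n$, see \cite{LW,We}.

The classification of {\em regular} parabolic blocks follows from \cite{Co} by
Koszul duality. Blocks which are both parabolic and singular behave
differently. There are many equivalences between blocks for Lie algebras of
different ranks, the classical ones being those of Enright and Shelton
\cite{ES}. A block need not be Ringel self-dual, see \cite{CM}. Finally, the
essential order is far from being a complete invariant, see
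Example~\ref{ex14}.

Our main result, Theorem~\ref{thm8} in Subsection~\ref{s3.4}, solves the
classification problem for all parabolic blocks in type $A$. An integral block
$\cO(\mu,\nu)$ for $\mathfrak{gl}_N$ is given by two compositions of $N$,
namely the type $\mu=(\mu_1,\dots,\mu_m)$ of the Levi factor and the
singularity $\nu=(\nu_1,\dots,\nu_n)$. Its simple objects are indexed by the
$m\times n$ matrices of zeros and ones with row sums $\mu$ and column sums
$\nu$. We call the block {\em prime} if no entry is the same in all these
matrices. By Proposition~\ref{prop6}, every block is a tensor product of prime
blocks, which can be read off from the matrices. Theorem~\ref{thm8} asserts
that this factorization is unique, and that two prime blocks are equivalent
exactly when they are related by the following two operations:
\begin{itemize}
\item reverse the order of the rows and the order of the columns;
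\item exchange zeros with ones and reverse the order of the columns.
\end{itemize}
Note that the second operation replaces $\mathfrak{gl}_N$ by
$\mathfrak{gl}_{mn-N}$.

The equivalences themselves are assembled from results of \cite{Ba,CR,We}. The
factorization lifts Ryser's decomposition of a class of matrices with invariant
positions, see \cite{Bru}, and is akin to the row and column removal rules of
\cite{CMT}. The main point is that there are no further equivalences. To prove
this, we deform a block to first order and record the characters by which
central elements act on the deformed standard modules. This gives a finite set
of points in a tensor product of two vector spaces. These are the data which
Braden, Licata, Phan, Proudfoot and Webster \cite{BLPPW}, following \cite{GM},
attach to the universal graded deformation of a standard Koszul algebra. For
our blocks, they describe them through the equivariant cohomology of
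Spaltenstein varieties. We show that these points, together with the essential
order, determine the block.

The general part of the argument is Theorem~\ref{thm2} in
Subsection~\ref{s2.3}. It applies to all derived equivalences, whether or not
they respect gradings, and rests on a derived form of the uniqueness theorems
of \cite{Co,MP}, see Proposition~\ref{prop1}. In Section~\ref{s4} we determine
the Ringel self-dual and the Koszul self-dual blocks and record what the proof
gives for derived equivalences. We do not classify parabolic blocks outside
type $A$.

\section{Central characters of deformed standard modules}\label{s2}

\subsection{Stratified algebras with duality}\label{s2.1}

We work over $\C$, and all functors are linear. Let $A$ be a basic finite
dimensional algebra with a simple preserving duality, standardly stratified
with respect to a partial order on the set $\Lambda$ indexing its simple
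modules. We refer to \cite[Section~2]{MP} for the definitions. For
$x\in\Lambda$, we denote by $L_x$, $P_x$, $\Delta_x$, $\overline{\Delta}_x$
and $\overline{\nabla}_x$ the simple, projective, standard, proper standard and
proper costandard module, respectively. The {\em essential order} is generated
by the relations $y\preceq_e x$ for $[\Delta_x:L_y]\neq 0$.

Let $K(A)$ be the Grothendieck group of perfect complexes, with the Euler form
$\langle X,Y\rangle=\sum_i(-1)^i\dim\Hom(X,Y[i])$. For a second algebra $A'$ of
the same kind, we use the same notation with primes.

\begin{proposition}\label{prop1}
Let $F:\mathcal{D}^b(A)\to\mathcal{D}^b(A')$ be a triangle equivalence. Then
there is a bijection $\sigma:\Lambda\to\Lambda'$ such that
$[F\Delta_x]=\pm[\Delta'_{\sigma x}]$ in $K(A')$, for all $x$. If $F$ comes
from an equivalence of module categories, then $FL_x\cong L'_{\sigma x}$ and
$\sigma$ is an isomorphism of the essential orders.
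\end{proposition}

\begin{proof}
The classes $[\Delta_x]$ form a basis of $K(A)$. The module $\Delta_y$ is
filtered by $w_y:=[\Delta_y:L_y]$ copies of $\overline{\Delta}_y$, and the
latter has the same composition factors as $\overline{\nabla}_y$. Homological
orthogonality of standard and proper costandard modules thus gives
$\langle\Delta_x,\Delta_y\rangle=\delta_{x,y}w_y$.

As in \cite{Kn}, call a non-zero $v\in K(A)$ indecomposable if it is not a sum
$a+b$ with $a,b\neq0$ and $\langle a,b\rangle\geq0$. The indecomposable vectors
are exactly the $\pm[\Delta_x]$. Indeed, from any other non-zero vector one can
split off a signed basis vector. Conversely, if $a+b=[\Delta_x]$, then all
summands of $\langle a,b\rangle=\sum_yw_ya_yb_y$ are non-positive, and they all
vanish only if $a=0$ or $b=0$. Since $F$ preserves perfect complexes and the
Euler form, we obtain $\sigma$.

Assume that $F$ comes from an equivalence of module categories and write
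$FL_y\cong L'_{\sigma'y}$. Pairing with projective modules, we see that all
signs are positive and that
$[\Delta'_{\sigma x}:L'_{\sigma'y}]=[\Delta_x:L_y]$. In particular,
$\sigma'x\preceq_e\sigma x$, for all $x$. As $\Lambda'$ is finite, this forces
$\sigma=\sigma'$. The claim follows.
\end{proof}

Taking for $F$ the identity, we recover \cite[Theorem~2]{MP} over $\C$.

\subsection{Frames}\label{s2.2}

For the rest of this section, we assume in addition that our algebras are
connected and quasi-hereditary. For a finite dimensional vector space $U$, set
$R_U:=\C\oplus U^*$, where $U^*$ is an ideal with square zero. A {\em
deformation} of $A$ over $U$ is an $R_U$-algebra $\tilde A$, free over $R_U$,
together with an identification $\tilde A/U^*\tilde A=A$. It defines a linear
map from $U$ to the Hochschild cohomology group $\HH^2(A)$.

We have $\Ext^i_A(\Delta_x,\Delta_x)=0$, for $i=1,2$, and
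$\End_A(\Delta_x)=\C$. Hence $\Delta_x$ has an $R_U$-free lift
$\tilde\Delta_x$, unique up to isomorphism, and
$\End_{\tilde A}(\tilde\Delta_x)=R_U$. The center of $\tilde A$ acts on
$\tilde\Delta_x$ via a character $\chi_x:Z(\tilde A)\to R_U$.

A {\em frame} of $A$ consists of a deformation $\tilde A$ over some $U$, a
finite dimensional vector space $V$ and a linear map $\zeta$ from $V$ to the
radical of $Z(\tilde A)$. As $\zeta(v)$ is nilpotent, we have
$\chi_x(\zeta(v))\in U^*$. A frame therefore gives bilinear forms
\begin{displaymath}
b_x\in U^*\otimes V^*,\qquad b_x(u,v):=\chi_x(\zeta(v))(u),\qquad x\in\Lambda,
\end{displaymath}
and we denote it by $(U,V,b)$. It is {\em non-degenerate} if no non-zero vector
of $U$ or of $V$ lies in the kernels of all the forms $b_x-b_y$.

Assume that $A=\bigoplus_{d\geq 0}A_d$ is Koszul and set
$A^!:=\Ext^{\bullet}_A(A_0,A_0)$. We say that a frame is {\em complete} if it
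is non-degenerate and
\begin{displaymath}
\dim U\geq\dim Z(A^!)_2,\qquad \dim V\geq\dim Z(A)_2.
\end{displaymath}

\subsection{Invariance of complete frames}\label{s2.3}

\begin{theorem}\label{thm2}
Let $A$ and $A'$ be Koszul, with complete frames $(U,V,b)$ and $(U',V',b')$.
Let $F$ and $\sigma$ be as in Proposition~\ref{prop1}. Then there are linear
isomorphisms $\varphi:U^*\to(U')^*$ and $\psi:V^*\to(V')^*$ such that
\begin{displaymath}
b'_{\sigma x}-b'_{\sigma y}=(\varphi\otimes\psi)(b_x-b_y),\qquad
\text{for all }x,y\in\Lambda.
\end{displaymath}
\end{theorem}

The proof needs two lemmata. The first one moves a frame along $F$, and the
second one compares two frames of one algebra.

\begin{lemma}\label{lem3}
Let $F$ and $\sigma$ be as in Proposition~\ref{prop1}. For any frame $(U,V,b)$
of $A$, there is a frame $(U,V,b'')$ of $A'$ such that $b''_{\sigma x}=b_x$,
for all $x$.
\end{lemma}

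\begin{proof}
Set $R:=R_U$. Represent $T_p:=F^{-1}P'_p$, for $p\in\Lambda'$, by a bounded
complex of projective modules. As in \cite{Ri}, lift its terms and its
differential to $\tilde A$. The square of the lifted differential gives a class
in $U^*\otimes\Hom(T_p,T_p[2])=0$. After a correction, we thus get a complex
$\tilde T_p$ of projective $\tilde A$-modules lifting $T_p$.

The complex $\Hom^{\bullet}_{\tilde A}(\tilde T_p,\tilde T_q)$ is a bounded
complex of free $R$-modules whose reduction has cohomology only in degree zero.
Since $R$ is local, it is the direct sum of a free module in degree zero and a
contractible complex. Consequently,
$\tilde A':=\End(\bigoplus_p\tilde T_p)^{\mathrm{op}}$, computed in the
homotopy category, is a deformation of $A'$ over $U$. Multiplication by
$z\in Z(\tilde A)$ defines $z'\in Z(\tilde A')$, and $z\mapsto z'$ is an
algebra homomorphism. It remains to show that $\chi'_{\sigma x}(z')=\chi_x(z)$.

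For projective $A$-modules $P$ and $Q$ with projective lifts $\tilde P$ and
$\tilde Q$, let $\langle P,Q\rangle_z\in R$ be the trace of $z$ on the free
$R$-module $\Hom_{\tilde A}(\tilde P,\tilde Q)$. Extend this bilinearly to
$K(A)$. A finite projective resolution of $\Delta_x$ lifts to one of
$\tilde\Delta_x$, and $z$ acts on $\tilde\Delta_x$ by a scalar. Additivity of
traces gives $\langle P,\Delta_x\rangle_z=\chi_x(z)\langle P,\Delta_x\rangle$,
for all $P$. By linearity,
\begin{displaymath}
\langle\Delta_x,\Delta_x\rangle_z=\chi_x(z).
\end{displaymath}
The same holds for $\tilde A'$ and $z'$. By the Hopf trace formula for
$\Hom^{\bullet}_{\tilde A}(\tilde T_p,\tilde T_q)$, we have
$\langle T_p,T_q\rangle_z=\langle P'_p,P'_q\rangle_{z'}$. Thus $F$ identifies
the two forms. Evaluating them at $[F\Delta_x]=\pm[\Delta'_{\sigma x}]$
completes the proof.
\end{proof}

\begin{lemma}\label{lem4}
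Let $A$ be Koszul, with a complete frame $(U,V,b)$ and an arbitrary frame
$(U'',V'',b'')$. Then there are linear maps $f:U''\to U$ and $g:V''\to V$ such
that
\begin{displaymath}
(b''_x-b''_y)(u,v)=(b_x-b_y)(fu,gv),\qquad\text{for all }x,y,u,v.
\end{displaymath}
\end{lemma}

\begin{proof}
By the Koszul bimodule resolution, the component $\HH^2(A)_d$ is a subquotient
of the space of $A_0$-bimodule maps from the quadratic relations of $A$ to
$A_{d+2}$. It therefore vanishes for $d<-2$. Moreover,
$\HH^2(A)_{-2}\cong Z(A^!)_2$, see \cite[Section~4]{BLPPW}. We also have
$Z(A)_0=\C$, as $A$ is connected, and $Z(A)_1=0$, as the quiver of a
quasi-hereditary algebra has no loops.

For the moment, let $(U,V,b)$ be any frame. For $u\in U$, let
$\bar u\in\HH^2(A)_{-2}$ be the component of degree $-2$ of the class of $u$.
For $v\in V$, let $\bar v\in Z(A)_2$ be the component of degree $2$ of the
image of $\zeta(v)$ in $A$. We claim that $(b_x-b_y)(u,v)$ depends only on $x$,
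$y$, $\bar u$ and $\bar v$, and not on the frame, and that it vanishes if
$\bar u=0$ or $\bar v=0$.

Specialize $\tilde A$ along the map $R_U\to\C[\varepsilon]$ given by $u$, where
$\varepsilon^2=0$. We obtain $A[\varepsilon]$ with a product
$pq+\varepsilon c(p,q)$, for a Hochschild cocycle $c$. Changing the splitting,
we may assume that $c=\sum_{d\geq-2}c_d$, with $c_d$ homogeneous of degree $d$
and $c_{-2}$ a representative of $\bar u$ fixed in advance. The lift of
$\Delta_x$ is $\Delta_x[\varepsilon]$, on which $p\in A$ acts as
$p+\varepsilon\phi(p)$. Here $\phi:A\to\End_{\C}(\Delta_x)$ is any solution of
\begin{displaymath}
p\,\phi(q)-\phi(pq)+\phi(p)\,q=c(p,q)\qquad\text{on }\Delta_x.
\end{displaymath}
As $\Delta_x$ is graded, this equation can be solved degree by degree. Hence we
may take $\phi=\sum_{d\geq-2}\phi_d$, where $\phi_{-2}$ depends only on
$c_{-2}$ and $x$. If $\bar u=0$, we take $c_{-2}=0$ and $\phi_{-2}=0$.

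Write the image of $\zeta(v)$ as $z+\varepsilon a$. Then $z\in Z(A)_{\geq2}$,
and $z$ kills $\Delta_x$. Centrality of $z+\varepsilon a$ and the definition of
$b_x$ mean that
\begin{displaymath}
c(z,q)-c(q,z)+[a,q]=0\ \text{ for all }q\in A,\qquad
\phi(z)+a=b_x(u,v)\ \text{ on }\Delta_x.
\end{displaymath}
The degree zero components of these two identities of operators are
\begin{displaymath}
c_{-2}(\bar v,q)-c_{-2}(q,\bar v)+[a_0,q]=0,\qquad
\phi_{-2}(\bar v)+a_0=b_x(u,v).
\end{displaymath}
The first one determines $a_0$ up to an element of $Z(A)_0=\C$. The second one
then determines all $b_x(u,v)$ up to a common additive constant. If $\bar u=0$
or $\bar v=0$, then $a_0$ is a scalar and $b_x(u,v)=a_0$, for all $x$. This
proves the claim.

It follows that $u\mapsto\bar u$ and $v\mapsto\bar v$ are injective for a
non-degenerate frame, and hence bijective for a complete one. We can thus
define $f$ and $g$ by $\overline{fu}=\bar u$ and $\overline{gv}=\bar v$.
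\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Move $(U,V,b)$ to $A'$ using Lemma~\ref{lem3} and apply Lemma~\ref{lem4} to
$A'$. This gives $f:U\to U'$ and $g:V\to V'$ such that
$(b_x-b_y)(u,v)=(b'_{\sigma x}-b'_{\sigma y})(fu,gv)$. Both maps are injective
by non-degeneracy. Exchanging $A$ and $A'$ and comparing dimensions, we see
that they are bijective. Let $\varphi$ and $\psi$ be the inverses of their
duals.
\end{proof}

\section{Parabolic category $\cO$ in type $A$}\label{s3}

\subsection{Matrices of zeros and ones}\label{s3.1}

For $\mu\in\mathbb{Z}_{\geq0}^m$ and $\nu\in\mathbb{Z}_{\geq0}^n$, where
$m,n\geq1$, let $\cM(\mu,\nu)$ be the set of $m\times n$ matrices of zeros and
ones with row sums $\mu$ and column sums $\nu$. We call $(\mu,\nu)$ a {\em
pair} if this set is not empty. A position $(i,j)$ is {\em free} if the
corresponding entry takes both values on $\cM(\mu,\nu)$. A pair is {\em prime}
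if all positions are free. In that case $m,n\geq2$.

We denote by $\mu^{\rr}$ and $\nu^{\rr}$ the reversed sequences and set
$\mu^{\cc}:=(n-\mu_i)_i$ and $\nu^{\cc}:=(m-\nu_j)_j$. The pairs
\begin{displaymath}
(\mu,\nu),\qquad(\mu^{\rr},\nu^{\rr}),\qquad
(\mu^{\cc},\nu^{\cc\rr}),\qquad(\mu^{\cc\rr},\nu^{\cc})
\end{displaymath}
are said to be {\em similar} to $(\mu,\nu)$. They form an orbit of the Klein
four-group.

A {\em cut} $(I,J)$ consists of a set $I$ of rows and a set $J$ of columns. We
write $\bar I$ and $\bar J$ for their complements and set
\begin{displaymath}
t(I,J):=|I||J|-\sum_{i\in I}\mu_i+\sum_{j\in\bar J}\nu_j.
\end{displaymath}
For every matrix in $\cM(\mu,\nu)$, this is the number of zeros in $I\times J$
plus the number of ones in $\bar I\times\bar J$. A cut is {\em trivial} if both
these rectangles are empty. We use the following form of the integral max-flow
min-cut theorem, see \cite{Bru}:
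\begin{itemize}
\item[$(*)$] Prescribed values at some positions extend to a matrix in
$\cM(\mu,\nu)$ if and only if, for every cut, the number of prescribed zeros in
$I\times J$ plus the number of prescribed ones in $\bar I\times\bar J$ is at
most $t(I,J)$.
\end{itemize}
In particular, a pair is prime if and only if $t(I,J)\geq1$ for all non-trivial
cuts. Explicitly, this means that $0<\mu_i<n$, for all $i$, and that the sum of
the $k$ largest parts of $\nu$ is smaller than $\sum_i\min(\mu_i,k)$, for
$0<k<n$.

Let $H_m\subset\C^m$ be the space of vectors with coordinate sum zero. Its {\em
roots} are the vectors $e_i-e_{i'}$ with $i\neq i'$, and such a root is {\em
positive} if $i<i'$. A difference of two matrices in $\cM(\mu,\nu)$ lies in
$H_m\otimes H_n$. If it has the form $\alpha\otimes\gamma$, for roots $\alpha$
and $\gamma$, we call it an {\em interchange} of $(\mu,\nu)$. The set of
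interchanges is stable under change of sign.

\begin{lemma}\label{lem5}
Let $(\mu,\nu)$ be prime. There is a root $\alpha_0$ of $H_m$ such that
$\alpha_0\otimes\gamma$ is an interchange for every root $\gamma$ of $H_n$.
Similarly, there is a root $\gamma_0$ of $H_n$ such that
$\alpha\otimes\gamma_0$ is an interchange for every root $\alpha$ of $H_m$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to find $\alpha_0$. Choose $i\neq i'$ with $\mu_i$
maximal and $\mu_{i'}$ minimal, and set $\alpha_0:=e_i-e_{i'}$. Given
$j\neq j'$, prescribe ones at $(i,j)$, $(i',j')$ and zeros at $(i,j')$,
$(i',j)$. We have to check the condition in $(*)$. By primality, only cuts
which count at least two prescribed entries matter. Each prescribed zero shares
a row or a column with each prescribed one. Hence such a cut counts exactly two
entries, namely both zeros or both ones.

In the first case, $i,i'\in I$ and $k:=|J|\geq2$. Adding a row $a$ to a cut
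with column set $J$ changes $t$ by $k-\mu_a$. If $\mu_{i'}<k$, then
$t(I,J)>t(I\setminus\{i'\},J)\geq1$. If $\mu_{i'}\geq k$, then $\mu_a\geq k$
for all $a$, and so $t(I,J)\geq t(\{1,\dots,m\},J)$. The right hand side is the
number of zeros in the columns from $J$. It is at least $2$, since each column
contains a zero by primality. Thus $t(I,J)\geq2$.

Exchanging zeros with ones, and $i$ with $i'$, turns the second case into the
first one.
\end{proof}

\subsection{Blocks}\label{s3.2}

We refer to \cite[Chapter~9]{Hu} for generalities on parabolic category $\cO$.
Given a pair $(\mu,\nu)$, set $N:=\sum_i\mu_i$,
$\mathfrak{g}:=\mathfrak{gl}_N$ and $\rho:=(0,-1,\dots,1-N)$. Let
$\mathfrak{p}$ be the standard parabolic subalgebra with Levi factor
$\mathfrak{gl}_{\mu_1}\oplus\dots\oplus\mathfrak{gl}_{\mu_m}$. For
$M\in\cM(\mu,\nu)$, define the weight $\lambda_M$ as follows: $\lambda_M+\rho$
lists, for $i=1,\dots,m$ in turn, the indices $j$ with $M_{ij}=1$ in decreasing
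order.

Let $\cO(\mu,\nu)$ be the summand of $\cO^{\mathfrak{p}}$ given by the common
central character of the $\lambda_M$. Its simple objects are the
$L(\lambda_M)$. It is the module category of a basic quasi-hereditary algebra
$A(\mu,\nu)$ with a simple preserving duality, and its standard objects are the
parabolic Verma modules $\Delta(\lambda_M)$. We write $\boxtimes$ for the
operation on module categories given by the tensor product of algebras. The
empty product is the category of vector spaces. We use the following known
facts.

\begin{enumerate}[(a)]
\item\label{fa} The center of $U(\mathfrak{g})$ surjects onto the center of
$A(\mu,\nu)$, see \cite{Br}. In particular, $A(\mu,\nu)$ is connected.
\item\label{fb} The algebra $A(\mu,\nu)$ is Koszul and
$A(\mu,\nu)^!\cong A(\nu,\mu^{\rr})$, see \cite{Ba} and \cite[Section~2.2]{CM}.
Since \cite{Ba} treats all semi-simple Lie algebras, the Koszul dual of a
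tensor product of such algebras is computed factor by factor.
\item\label{fc} The graded algebra $A(\mu,\nu)$ is the quotient of $A(1^N,\nu)$
by an ideal generated by idempotents. The center of $A(1^N,\nu)$ is, as a
graded algebra, the cohomology ring of the partial flag variety of type $\nu$,
see \cite{So,BGS} and \cite[Section~2.5]{CM}.
\end{enumerate}

Twisting by the diagram automorphism of $\mathfrak{g}$ and tensoring with a
one-dimensional module gives
\begin{equation}\label{eq1}
\cO(\mu,\nu)\cong\cO(\mu^{\rr},\nu^{\rr}).
\end{equation}

Now consider any block of a parabolic category $\cO$ whose integral Weyl group
is a product of symmetric groups. We call it a {\em block of type $A$}. For a
reductive Lie algebra with all simple factors of type $A$, every block is of
this kind. By \cite[Theorem~11]{So}, the ambient block of $\cO$ is equivalent
to an integral block for a product of general linear Lie algebras, compatibly
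with the labelling of simple objects by the integral Weyl group. The simple
roots of the Levi factor are simple in the integral root system, and the simple
objects of the parabolic subcategory are singled out by the corresponding
descent conditions. Hence every block of type $A$ is equivalent to a tensor
product of categories $\cO(\mu,\nu)$.

\subsection{Prime factors}\label{s3.3}

\begin{proposition}\label{prop6}
Let $(\mu,\nu)$ be a pair. Its free positions form a union of rectangles
$I_k\times J_k$, for $k=1,\dots,r$, where the $I_k$ are pairwise disjoint and
the $J_k$ are pairwise disjoint. Restriction to these rectangles, with the
inherited order of rows and columns, is a bijection from $\cM(\mu,\nu)$ to
$\prod_k\cM(\mu^k,\nu^k)$, for some prime pairs $(\mu^k,\nu^k)$. Moreover,
\begin{displaymath}
\cO(\mu,\nu)\cong\cO(\mu^1,\nu^1)\boxtimes\dots\boxtimes\cO(\mu^r,\nu^r).
\end{displaymath}
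\end{proposition}

The rectangles may be interlaced. To separate them, we use equivalences of
Scopes type. We say that one row {\em dominates} another one if it is entrywise
greater or equal in every matrix from $\cM(\mu,\nu)$, and similarly for
columns.

\begin{lemma}\label{lem7}
If one of two adjacent columns dominates the other one, then swapping them does
not change $\cO(\mu,\nu)$, up to equivalence. The same holds for rows.
\end{lemma}

\begin{proof}
Let column $j$ dominate column $j'=j\pm1$. The sum of the categories
$\cO(\mu,\nu+k(e_j-e_{j'}))$, over $k\in\mathbb{Z}$, is an
$\mathfrak{sl}_2$-categorification, obtained by restricting the one in
\cite[Section~7.4]{CR}. The summand with $k=1$ is zero. Indeed, a matrix with
these column sums would have a row with a one in column $j$ and a zero in
column $j'$. Exchanging these two entries would give a matrix in $\cM(\mu,\nu)$
contradicting our assumption. Thus the weight of $\cO(\mu,\nu)$ is extremal.
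The derived equivalence with the reflected weight category given by
\cite[Theorem~6.4]{CR} then consists of a single divided power functor. This
functor is exact, so it is an equivalence of abelian categories.

The claim for rows follows from the one for columns by \eqref{fb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop6}]
We use induction on $m+n$. If $\cM(\mu,\nu)$ is a singleton, then
$A(\mu,\nu)=\C$ and $r=0$. If the pair is prime, there is nothing to prove.
Otherwise, there is a non-trivial cut with $t(I,J)=0$. All matrices then have
only ones in $I\times J$ and only zeros in $\bar I\times\bar J$. Since
$\cM(\mu,\nu)$ is not a singleton, $I$ or $J$ is a proper non-empty subset.

Assume first that $I$ is. The column sums $\eta$ of the submatrix formed by the
rows in $I$ do not depend on the matrix: $\eta_j=|I|$, for $j\in J$, and
$\eta_j=\nu_j$ otherwise. Hence
\begin{displaymath}
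\cM(\mu,\nu)=\cM(\mu|_I,\eta)\times\cM(\mu|_{\bar I},\nu-\eta).
\end{displaymath}
The free positions of the two factors lie in $I\times\bar J$ and
$\bar I\times J$, respectively. By induction, it is enough to show that
\begin{equation}\label{eq2}
\cO(\mu,\nu)\cong\cO(\mu|_I,\eta)\boxtimes\cO(\mu|_{\bar I},\nu-\eta).
\end{equation}
Each row in $I$ dominates each row in $\bar I$. By Lemma~\ref{lem7}, we may
therefore move $I$ to the top, keeping the order inside $I$ and inside
$\bar I$.

Set $a:=\sum_{i\in I}\mu_i$. Let $\mathfrak{q}\supset\mathfrak{p}$ be the
parabolic subalgebra with Levi factor
$\mathfrak{l}=\mathfrak{gl}_a\oplus\mathfrak{gl}_{N-a}$, and let $h$ be the
identity matrix of $\mathfrak{gl}_a$. The $\lambda_M$ are exactly the highest
weights of a parabolic block $\mathcal{B}$ for $\mathfrak{l}$. Up to tensoring
with a one-dimensional module, $\mathcal{B}$ is the right hand side of
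\eqref{eq2}. The number $c:=\lambda_M(h)$ does not depend on $M$.

For $X\in\cO(\mu,\nu)$, let $X^c$ be the $c$-eigenspace of $h$. All eigenvalues
of $h$ on $X$ are at most $c$, so the nilradical of $\mathfrak{q}$ kills $X^c$.
The functor $X\mapsto X^c$ is exact and sends $L(\lambda_M)$ to the simple
$\mathfrak{l}$-module with the same highest weight. Therefore it takes values
in $\mathcal{B}$ and kills no non-zero object. It is right adjoint to parabolic
induction from $\mathfrak{q}$, and the unit of the adjunction is invertible.
The counit becomes invertible on $c$-eigenspaces and hence is invertible as
well. This proves \eqref{eq2}.

If $J$ is proper and non-empty, we apply the above to the pair
$(\nu,\mu^{\rr})$. Taking Koszul duals, by \eqref{fb} and \eqref{eq1} we obtain
the analogue of \eqref{eq2} in which the columns are split into $J$ and
$\bar J$. Induction applies again.
\end{proof}

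Thus every block of type $A$ is equivalent to a tensor product of categories
given by an explicit finite family of prime pairs. We call these pairs its {\em
prime factors}.

\subsection{The classification}\label{s3.4}

\begin{theorem}\label{thm8}
Two blocks of type $A$ are equivalent if and only if there is a bijection
between their prime factors such that corresponding factors are similar.

In particular, for prime pairs we have $\cO(\mu,\nu)\cong\cO(\mu',\nu')$ if and
only if $(\mu',\nu')$ is one of $(\mu,\nu)$, $(\mu^{\rr},\nu^{\rr})$,
$(\mu^{\cc},\nu^{\cc\rr})$ and $(\mu^{\cc\rr},\nu^{\cc})$.
\end{theorem}

We need three lemmata. The first one realizes $\cM(\mu,\nu)$ by a frame.

\begin{lemma}\label{lem9}
For a prime pair, the algebra $A(\mu,\nu)$ has a complete frame $(H_m,H_n,b)$
with
\begin{displaymath}
b_M(u,v)=\sum_{i,j}u_iM_{ij}v_j.
\end{displaymath}
\end{lemma}

\begin{proof}
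We use the parabolic version of Soergel's deformation, see \cite{So,BLPPW}. Set
$R:=R_{H_m}$ and let $t_i\in H_m^*\subset R$ be the coordinate functions. Let
$\xi:\mathfrak{p}\to R$ be the sum, over $i$, of $t_i$ times the trace of the
$i$-th diagonal block. Consider the category of finitely generated
$U(\mathfrak{g})\otimes R$-modules $X$ which are locally $\mathfrak{p}$-finite
and are sums, over integral $\lambda$, of the subspaces $X_\lambda$ on which
the Cartan subalgebra acts by $\lambda+\xi$. It contains the $R$-free parabolic
Verma modules $\tilde\Delta(\lambda)$ of highest weight $\lambda+\xi$.

Let $\mathrm{pr}$ denote the projection onto the generalized trivial central
character. Since the zero weight is dominant, for any finite dimensional
integral weight module $E$ we have
\begin{displaymath}
\Hom(E\otimes\tilde\Delta(0),X)\cong\big(\mathrm{pr}(E^*\otimes X)\big)_0.
\end{displaymath}
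As a functor of $X$, the right hand side preserves $R$-freeness and commutes
with reduction modulo $H_m^*$. By \cite{BG}, the minimal projective generator
of $\cO(\mu,\nu)$ is a summand of some $E\otimes\Delta(0)$. Lifting the
idempotent, we get a summand $\tilde P$ of $E\otimes\tilde\Delta(0)$. Then
$\tilde A:=\End(\tilde P)^{\mathrm{op}}$ is a deformation of $A(\mu,\nu)$ over
$H_m$, and the modules $\Hom(\tilde P,\tilde\Delta(\lambda_M))$ are the lifts
of the standard modules.

For $v\in H_n$, choose a polynomial $p_v$, depending linearly on $v$, such that
$p_v(j)=0$ and $p_v'(j)=v_j$, for $j=1,\dots,n$. By the Harish-Chandra
isomorphism, there is a unique central element of $U(\mathfrak{g})$ which acts
on highest weight vectors of weight $\lambda$ by
$\sum_ap_v((\lambda+\rho)_a)$. Its image $\zeta(v)$ in $Z(\tilde A)$ is
nilpotent and acts on $\tilde\Delta(\lambda_M)$ by
\begin{displaymath}
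\sum_{i,j}M_{ij}\,p_v(j+t_i)=\sum_{i,j}t_iM_{ij}v_j.
\end{displaymath}
This gives the required frame. It is non-degenerate by Lemma~\ref{lem5}.

The surjection in \eqref{fa} factors through the center of $A(1^N,\nu)$. By
\eqref{fc}, the center of $A(\mu,\nu)$ is thus a graded quotient of the
cohomology ring of the partial flag variety of type $\nu$. Hence
$\dim Z(A(\mu,\nu))_2\leq n-1$. Applying this to $(\nu,\mu^{\rr})$ and using
\eqref{fb}, we get $\dim Z(A(\mu,\nu)^!)_2\leq m-1$. So the frame is complete.
\end{proof}

\begin{lemma}\label{lem10}
If $M$ and $M'=M+\alpha\otimes\gamma$ belong to $\cM(\mu,\nu)$, for positive
roots $\alpha$ and $\gamma$, then $M'\prec_eM$.
\end{lemma}

\begin{proof}
By Jantzen's sum formula \cite{Ja}, the module $\Delta(\lambda_M)$ has a chain
of proper submodules whose characters add up to
$\sum_\beta\theta(s_\beta\cdot\lambda_M)$. Here $\beta$ runs over the positive
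roots of $\mathfrak{g}$ outside the Levi factor which satisfy
$(\lambda_M+\rho,\beta)>0$. The term $\theta(\lambda)$ is the alternating sum
of the characters of the Verma modules with highest weights $w\cdot\lambda$,
for $w$ in the Weyl group of the Levi factor.

Such a $\beta$ amounts to a choice of two ones of $M$, at positions $(i,j')$
and $(i',j)$ with $i<i'$ and $j<j'$. The corresponding term vanishes unless
$M_{ij}=M_{i'j'}=0$. In that case it equals
$\pm\mathrm{ch}\,\Delta(\lambda_{M'})$, where
$M'=M+(e_i-e_{i'})\otimes(e_j-e_{j'})$. Different $\beta$ give different $M'$,
so nothing cancels. On the other hand, the character of a proper submodule of
$\Delta(\lambda_M)$ is a combination of simple characters with labels
$\prec_eM$. By unitriangularity, it is also a combination of standard
characters with such labels. The claim follows.
\end{proof}

Now let $(\mu^k,\nu^k)$, for $k=1,\dots,r$, be prime pairs, of sizes
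$m_k\times n_k$. Set
\begin{displaymath}
\Lambda:=\prod_k\cM(\mu^k,\nu^k),\qquad U:=\bigoplus_kH_{m_k},\qquad
V:=\bigoplus_kH_{n_k}.
\end{displaymath}
We view $x=(x_k)\in\Lambda$ as a block diagonal matrix, so that
$x-y\in U\otimes V$, for $x,y\in\Lambda$. Let $\Lambda'$, $U'$ and $V'$ be
given by a second family of prime pairs.

\begin{lemma}\label{lem11}
Let $\sigma:\Lambda\to\Lambda'$ be a bijection and let $\varphi:U\to U'$ and
$\psi:V\to V'$ be linear isomorphisms such that
$\sigma x-\sigma y=(\varphi\otimes\psi)(x-y)$, for all $x,y$. Then there is a
bijection $k\mapsto k'$ between the two families with the following property.
For each $k$, there are permutations $\pi\in S_{m_k}$, $\tau\in S_{n_k}$ and a
sign $s$ such that, for all $x$, the matrix $(\sigma x)_{k'}$ is obtained from
$x_k$ by permuting the rows by $\pi$, permuting the columns by $\tau$ and, if
$s=-1$, exchanging zeros with ones.
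\end{lemma}

\begin{proof}
We first claim that $x-y$ is an interchange in one of the factors if and only
if it has rank one and $\{x,y\}$ is the only unordered pair in $\Lambda$ with
sum $x+y$.

Assume that $x-y$ is an interchange and $x'+y'=x+y$. Then $x'$ agrees with $x$
wherever $x$ agrees with $y$. On the remaining four positions, the row and
column sums leave only two possibilities, so $x'\in\{x,y\}$.

Conversely, a difference $x-y$ of rank one lies in a single diagonal block. Its
entries are $0$ or $\pm1$, so it equals $p\otimes q$, for two vectors with
entries $0$ or $\pm1$ and coordinate sum zero. Choose indices with $p_i=q_j=1$
and $p_{i'}=q_{j'}=-1$, and set $D:=(e_i-e_{i'})\otimes(e_j-e_{j'})$. Then
$x-D$ and $y+D$ belong to $\Lambda$ and have sum $x+y$. Uniqueness forces
$x-D=y$. This proves the claim.

Both conditions in the claim are preserved by $\sigma$ and $\sigma^{-1}$.
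Therefore $\varphi\otimes\psi$ gives a bijection between the two sets of
interchanges. By Lemma~\ref{lem5}, every root is a tensor factor of some
interchange. Hence $\varphi$ gives a bijection between the lines spanned by the
roots of $U$ and those spanned by the roots of $U'$, and similarly for $\psi$.

Three distinct root lines are coplanar exactly when they are spanned by roots
$e_a-e_b$, $e_b-e_c$ and $e_a-e_c$ of one summand. Any two root lines of one
summand are connected by a chain of such triples. Consequently, $\varphi$ maps
each $H_{m_k}$ onto a summand of $U'$, with index $k'$, say. Similarly, $\psi$
maps $H_{n_k}$ onto a summand of $V'$. Considering any interchange of the
$k$-th factor, we see that the latter summand also has index $k'$.

For a root $\alpha$ of $H_{m_k}$, write $\varphi(\alpha)=c_\alpha\alpha'$ with
$\alpha'$ a root. The linear relation between three coplanar roots has
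coefficients $\pm1$, so the scalars $c_\alpha$ agree up to sign along each
triple, and hence for all $\alpha$. Thus $\varphi$ restricts to a scalar
multiple of an isomorphism of root systems of type $A$. Any such isomorphism is
a permutation of coordinates, up to sign. So $\varphi=c\pi$ on $H_{m_k}$ and,
in the same way, $\psi=d\tau$ on $H_{n_k}$, for permutations $\pi$, $\tau$ and
scalars $c$, $d$. As interchanges are sent to interchanges, $s:=cd$ equals
$\pm1$.

It follows that $(\sigma x)_{k'}=s(\pi\otimes\tau)x_k+C$, for a matrix $C$
independent of $x$. By primality, each entry of $x_k$ takes both values $0$ and
$1$. Hence all entries of $C$ equal $0$ if $s=1$, and all of them equal $1$ if
$s=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm8}]
For the ``if'' part, in view of \eqref{eq1}, we need
$\cO(\mu,\nu)\cong\cO(\mu^{\cc},\nu^{\cc\rr})$ for a prime pair. By
\cite[Section~9]{We}, see also \cite{LW}, the category $\cO(\mu,\nu)$ is
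equivalent to the module category of Webster's tensor product algebra for
$\mathfrak{sl}_n$ attached to the sequence
$(\omega_{\mu_1},\dots,\omega_{\mu_m})$ of fundamental weights and to the
weight $\sum_j\nu_j\epsilon_j$. (Conventions which reverse one of these
sequences make no difference here.) This algebra is defined in terms of the
Dynkin diagram and the weights. It does not depend on the choice of the
Khovanov--Lauda--Rouquier parameters, since the diagram is a tree. The diagram
automorphism of $\mathfrak{sl}_n$ sends $\omega_k$ to $\omega_{n-k}$ and
$\sum_j\nu_j\epsilon_j$ to
\begin{displaymath}
-\sum_j\nu_j\epsilon_{n+1-j}=\sum_j(m-\nu_{n+1-j})\epsilon_j.
\end{displaymath}
It therefore gives the required equivalence.

For the ``only if'' part, by Proposition~\ref{prop6} we may assume that the two
blocks are given by $A=\bigotimes_kA(\mu^k,\nu^k)$ and a similar algebra $A'$,
with all pairs prime. Tensor together the deformations from Lemma~\ref{lem9},
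after extending scalars to $R_U$. This gives a non-degenerate frame $(U,V,b)$
of $A$. If we identify $U$ and $V$ with their duals via the standard bilinear
forms, then $b_x-b_y=x-y$. This frame is complete, because $Z(A)_2$ is the
direct sum of the corresponding spaces for the factors, and so is $Z(A^!)_2$,
by \eqref{fb}. The same applies to $A'$.

By Theorem~\ref{thm2}, an equivalence gives $\sigma$, $\varphi$ and $\psi$ as
in Lemma~\ref{lem11}. By Proposition~\ref{prop1}, the bijection $\sigma$
preserves the essential order. Fix $k$ and let $\pi$, $\tau$ and $s$ be given
by Lemma~\ref{lem11}. Let $\alpha$ and $\gamma$ be positive roots such that
$\alpha\otimes\gamma=y-x$ is an interchange of the $k$-th factor. By
Lemma~\ref{lem10}, we have $y\prec_ex$, and hence $\sigma y\prec_e\sigma x$.
Since $\sigma y-\sigma x=s\,\pi\alpha\otimes\tau\gamma$, another application of
Lemma~\ref{lem10} gives
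\begin{equation}\label{eq3}
s\cdot\mathrm{sign}(\pi\alpha)\cdot\mathrm{sign}(\tau\gamma)=1,
\end{equation}
where $\mathrm{sign}$ is $1$ on positive roots and $-1$ on negative roots.

We may take the roots $\alpha_0$ and $\gamma_0$ in Lemma~\ref{lem5} positive.
For $\alpha=\alpha_0$, equation \eqref{eq3} shows that
$\mathrm{sign}(\tau\gamma)$ is the same for all positive $\gamma$. Thus $\tau$
is either the identity or the order reversing permutation. Taking
$\gamma=\gamma_0$, we get the same for $\pi$. Finally, \eqref{eq3} says that
$s=-1$ if and only if exactly one of $\pi$ and $\tau$ reverses the order. Hence
the $k'$-th factor of $A'$ is similar to $(\mu^k,\nu^k)$.
\end{proof}

\section{Dualities, derived equivalences and examples}\label{s4}

\subsection{Self-dual blocks}\label{s4.1}

By \cite[Theorem~A and Section~8]{CM}, the Ringel dual of $A(\mu,\nu)$ is
$A(\mu,\nu^{\rr})$. The Koszul dual is given by \eqref{fb}. By
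Theorem~\ref{thm8}, a block of type $A$ is self-dual in either sense if and
only if the corresponding operation preserves the multiset of similarity
classes of its prime factors. For prime blocks, this takes the following form.

\begin{corollary}\label{cor12}
Let $(\mu,\nu)$ be prime.
\begin{enumerate}[$($i$)$]
\item The block $\cO(\mu,\nu)$ is Ringel self-dual if and only if
$\mu=\mu^{\rr}$, or $\nu=\nu^{\rr}$, or
$(\mu^{\cc},\nu^{\cc})=(\mu^{\rr},\nu^{\rr})$.
\item The block $\cO(\mu,\nu)$ is Koszul self-dual if and only if $m=n$ and
either $\nu=\mu=\mu^{\rr}$ or $\nu\in\{\mu^{\cc},\mu^{\cc\rr}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Equate $(\mu,\nu^{\rr})$, respectively $(\nu,\mu^{\rr})$, with each of the four
pairs similar to $(\mu,\nu)$. In the first case, the possibility
$(\mu,\nu^{\rr})=(\mu^{\cc},\nu^{\cc\rr})$ forces $\mu$ to be constant, so it
is covered by $\mu=\mu^{\rr}$.
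\end{proof}

\subsection{Derived equivalences}\label{s4.2}

By \cite[Theorem~C]{CM}, permuting the parts of $\mu$ and of $\nu$ does not
change the bounded derived category of $\cO(\mu,\nu)$. A converse is proved in
\cite[Theorem~B]{CM} for $\mu=(1^N)$ and equivalences compatible with the
Koszul grading. Our proof gives a converse in general.

\begin{corollary}\label{cor13}
Two blocks of type $A$ are derived equivalent if and only if there is a
bijection between their prime factors which sends each $(\mu,\nu)$ to a pair
obtained from $(\mu,\nu)$ or from $(\mu^{\cc},\nu^{\cc})$ by permuting the
parts of each of the two sequences.
\end{corollary}

\begin{proof}
The ``if'' part follows from Theorem~\ref{thm8} and \cite[Theorem~C]{CM}, since
a tensor product of tilting complexes is a tilting complex. For the converse,
apply Theorem~\ref{thm2} to the frames from the proof of Theorem~\ref{thm8} and
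use Lemma~\ref{lem11}.
\end{proof}

\subsection{Small rank cases}\label{s4.3}

\begin{example}\label{ex14}
{\rm
Let $\mathfrak{g}=\mathfrak{gl}_4$, $\mu=(2,1,1)$ and $\nu=(1,2,1)$. This pair
is prime. By Lemma~\ref{lem10}, the essential order on the weights
$\lambda_M+\rho$ is the chain
\begin{displaymath}
(21|2|3)\prec_e(21|3|2)\prec_e(31|2|2)\prec_e(32|1|2)\prec_e(32|2|1).
\end{displaymath}
The essential order is also a chain with five elements for the prime pairs
$((1,2,1),(2,1,1))$, $((1^5),(4,1))$ and $((4,1),(1^5))$. By
Theorem~\ref{thm8}, these four blocks are pairwise inequivalent. The first two
are even derived equivalent. Thus the essential order and the derived category
together do not determine a block. The first block is, however, equivalent to
the block $\cO((1,2,2),(2,1,2))$ for $\mathfrak{gl}_5$.
}
\end{example}

\begin{example}\label{ex15}
{\rm
Let $\mathfrak{g}=\mathfrak{gl}_8$, $\mu=(3,1,3,1)$ and $\nu=(3,3,1,1)$. Then
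$t(\{1,3\},\{1,2\})=0$. The free positions form the rectangles
$\{1,3\}\times\{3,4\}$ and $\{2,4\}\times\{1,2\}$, and both prime factors equal
$((1,1),(1,1))$. Hence $\cO(\mu,\nu)$ is equivalent to the principal block of
$\cO$ for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
}
\end{example}

The results of Section~\ref{s2} do not depend on the type. Outside type $A$,
however, the frame coming from the Lie algebra need not be complete. For
instance, the regular parabolic block of type $(B_n,B_{n-1})$ is equivalent to
that of type $(A_{2n-1},A_{2n-2})$, by \cite{Co} and Koszul duality. The degree
two part of its center therefore has dimension $2n-1$, and not $n$. We leave
the following open.

\begin{problem}\label{prob16}
Does every block of parabolic category $\cO$, in any type, have a complete
frame? If so, is the block determined by the forms $b_x-b_y$ and the essential
order?
\end{problem}

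\end{document}
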